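\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\tB}{\widetilde B}
\newcommand{\tBh}{\widetilde B_h}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The fractal Weyl law for Walsh open quantum maps]
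{An elementary proof of the fractal Weyl law for Walsh open quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Statement of the results}

In this note we give a short proof of the main theorem of Nonnenmacher and
Zworski \cite[Theorem~1]{NZ}. That theorem makes two assertions: certain
subunitary matrices quantize a chaotic symplectic relation on the torus, and
their eigenvalues obey a {\em fractal Weyl law}. We prove both from the
definitions, together with the uniform angular distribution of the eigenvalues.
No result of \cite{NZ} is used.

Fix an integer $D$ and a set $\cA\subset\{0,\dots,D-1\}$ with $n$ elements,
$1<n<D$. Put
\[
\TT=\RR/\ZZ,\qquad e(x)=e^{2\pi ix},\qquad
I_a=\Big[\frac aD,\frac{a+1}D\Big),\qquad I=\bigcup_{a\in\cA}I_a .
\]
The classical system is the multivalued baker's relation
\begin{equation}\label{eq:rel}
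\tB=\{(q',p';q,p)\in\TT^2\times\TT^2\;:\;q\in I,\ \ q'=Dq,\ \ p=Dp'\}.
\end{equation}
Let $F$ be the unitary matrix $F_{ba}=D^{-1/2}e(ab/D)$, $0\le a,b<D$, and let
$\Omega$ be its block $(F_{ba})_{a,b\in\cA}$. For $N=(2\pi h)^{-1}=D^k$, the
quantum system acts on the basis $|j\ra$, $j\in\ZZ_N$, of $\CC^N$ by
\begin{equation}\label{eq:map}
\tBh|j\ra=\sum_{b=0}^{D-1}F_{ba}\,|Dj+b\ra\quad\text{if } j/N\in I_a,\ a\in\cA,
\qquad \tBh|j\ra=0\quad\text{if } j/N\notin I .
\end{equation}
We write $\Gamma_-$ for the forward trapped set of $\tB$, and $W_+$ for the
unstable manifold through any of its points. Eigenvalues are always repeated
according to algebraic multiplicity.

\begin{thm}\label{t:1}
Assume that $\det\Omega\ne0$, and put $r_0=|\det\Omega|^{1/n}$. Then $0<r_0<1$,
the matrices $\tBh$ are a subunitary quantization of $\tB$ in the sense of
Definition~\ref{d:q}, and for $r>0$, $r\neq r_0$, we have as $k\to\infty$
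\begin{equation}\label{eq:weyl}
\begin{gathered}
\#\{\lambda\in\Spec(\tBh):|\lambda|\ge r\}
=(2\pi)^{-\nu}\,\one_{[0,r_0]}(r)\,h^{-\nu}+o(h^{-\nu}),\\
\nu=\dim(\Gamma_-\cap W_+)=\frac{\log n}{\log D}.
\end{gathered}
\end{equation}
The nonzero eigenvalues become equidistributed on the circle $|\lambda|=r_0$.
If $\Omega$ is a multiple of a unitary matrix, then \eqref{eq:weyl} holds for all
$r>0$ and all $k$, with no remainder.
\end{thm}

The models of \cite{NZ} are $D=3$, $\cA=\{0,2\}$, where $r_0=3^{-1/4}$, and $D=4$,
$\cA=\{1,2\}$, where $r_0=2^{-3/4}$. The last assertion applies to
\begin{equation}\label{eq:six}
D=6,\qquad \cA=\{0,3\},\qquad
\Omega=\frac1{\sqrt6}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad r_0=3^{-1/2}.
\end{equation}
This example gives the existence statement \cite[Theorem~1]{NZ} exactly as it is
printed, with the radius $r=r_0$ included. For $D=3$ that one radius has to be
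left out (Remark~\ref{r:edge}).

The estimate which gives equidistribution also leads to a short proof of the
second theorem of \cite{NZ}. The quantities in it are defined in \S\ref{s:tr}.

\begin{thm}\label{t:2}
Let $D=4$ and $\cA=\{1,2\}$, so that $\nu=1/2$, and regard $I_0$, $I_3$ as two
leads with $M=N/4$ channels each. For some $c>0$, uniformly in the quasi-energy,
the conductance $g$ and the Fano factor $P/g$ satisfy
\[
g=\frac M2+\Oo(M^{\nu}),\qquad
\frac Pg=\frac{11}{80}\,\frac{M^\nu}{g}\,\big(1+\Oo(h^c)\big).
\]
\end{thm}

\subsection{Organization of the paper}

In \S\ref{s:back} we say what is borrowed from earlier work and where the
argument is shortened. Theorem~\ref{t:1} is proved in three independent steps:
the dimension in \S\ref{s:cl}, the quantization in \S\ref{s:q}, and the spectrum
in \S\ref{s:res}. Theorem~\ref{t:2} is proved in \S\ref{s:cond}.

\section{Motivation and background}\label{s:back}

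\subsection{Survey of related results}

Upper bounds on the number of resonances in terms of the dimension of the trapped
set originate with Sj\"ostrand \cite{Sj}. For baker's maps quantized with the
usual discrete Fourier transform and smooth cutoffs, such bounds were proved by
Dyatlov--Jin \cite{DJ} and refined by Li \cite{Li} and Cunningham \cite{Cu}. The
interest of \eqref{eq:map} is that for it the fractal exponent is known to be
attained.

The unitary version of \eqref{eq:map} is a shift on a tensor product, found for
$D=2$ by Schack--Caves \cite{SC}. Tracy--Scott \cite{TS} saw from coherent states
that its classical limit is stochastic. The open version, and the computation of
its spectrum from $\tBh^k$, are due to Nonnenmacher--Zworski \cite{NZ,NZ2}. That
computation is repeated in \cite{NR,KNNS}, and for general $\cA$ in the review
\cite{No}. The correspondence principle proved in \cite{NR} concerns Walsh
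observables, and is a different statement from the one in Theorem~\ref{t:1},
which concerns the Weyl calculus.

\subsection{Comparison with the earlier proofs}

Most of the work behind \cite[Theorem~1]{NZ} lies in the quantization statement
\cite[Proposition~5.1]{NZ}. There the matrix is Fourier transformed into an
oscillatory kernel with discontinuous amplitude. That kernel is treated by
stationary phase and by finding generators for the ideal of a singular Lagrangian
\cite[Proposition~4.8, Lemmas~4.9, 4.10, 4.14]{NZ}. We stay in the position basis,
where the kernel does not oscillate: along each tilted diagonal it is a step
function. A first order Taylor formula and two exact identities for the map
$j\mapsto Dj$ then replace all of these steps. Proving iterated regularity by
exhibiting a stable class of functions is a standard device for conormal
distributions \cite[\S18.2]{Ho}.

The radial count in \cite{NZ} is already short. We keep its idea, with the law of
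large numbers in place of Stirling's formula; for \eqref{eq:six} no limit theorem
is needed at all. Sets $\cA$ for which $\Omega$ is a multiple of a unitary matrix
are the special alphabets of \cite[\S3]{DJ}, where they are used for a different
quantization.

The angular distribution is obtained in \cite[Proposition~5.5, Lemma~5.6]{NZ} by
diagonalizing $\tBh$ on each orbit of the cyclic shift and estimating the number
of short orbits. We use only the fact that $\tr\tBh^m$ is bounded for fixed $m$.
For the unitary Walsh map, trace bounds of this kind, proved by counting nonzero
diagonal entries, appear in the work of Shou \cite{Sh1}, \cite[Lemma~4.1]{Sh2}.
Our Lemma~\ref{l:tr} is a variant of them.

For Theorem~\ref{t:2} we take from \cite[\S6]{NZ} the removal of the classical
channels, the truncation in time, and the grouping of terms by their shift. The
new step is to expand $2t^*t-1$ rather than $t^*t$, where $t$ is the transmission
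matrix. The interference terms evaluated case by case in \cite[\S6.3]{NZ} are then
all zero.

\section{Classical dynamics}\label{s:cl}

The relation \eqref{eq:rel} is the union of the graphs of the symplectic maps
\[
I_a\times[0,1)\ni(q,p)\longmapsto\Big(Dq-a,\frac{p+c}D\Big),
\qquad a\in\cA,\quad 0\le c<D .
\]
Each of them expands the horizontal direction and contracts the vertical one, so
$W_+$ is a horizontal circle. A point has an infinite forward orbit exactly when
$D^lq\in I$ for all $l\ge0$. Hence $\Gamma_-=C\times\TT$, where $C$ is, up to a
countable set, the Cantor set of numbers with base $D$ digits in $\cA$. This gives
$\dim(\Gamma_-\cap W_+)=\log n/\log D$.

Using $(q,p')$ as coordinates on $\tB$, we equip it with the weight
\begin{equation}\label{eq:mu}
\mu=\sum_{a\in\cA}\one_{I_a}(q)\,|\phi_a(p')|^2\,dq\,dp',\qquad
\phi_a(p)=\sum_{b=0}^{D-1}F_{ba}\,e(-bp)=\phi_0\Big(p-\frac aD\Big).
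\end{equation}
The push-forwards of a measure $G(q,p')\,dq\,dp'$ to the right and left factors of
$\TT^2\times\TT^2$ have the densities
\begin{equation}\label{eq:push}
\frac1D\sum_{p':\,Dp'=p}G(q,p'),\qquad \frac1D\sum_{q:\,Dq=q'}G(q,p').
\end{equation}
Thus $\mu$ assigns to a jump the probability $|\phi_a(p')|^2/D$. Since $F$ is
unitary, $\sum_{a=0}^{D-1}|\phi_a|^2=D$. The probabilities therefore sum to $1$
over the images of a point of $I\times\TT$, and to at most $1$ over the preimages
of any point. For $D=3$, $\cA=\{0,2\}$, this is the weighted relation of
\cite[\S3.4]{NZ}.

\section{Quantized relations}\label{s:q}

\subsection{Quantized tori}

Write $f\in C^\infty(\TT^{2d})$ as $f(q,p)=\sum_{m\in\ZZ^d}f_m(q)\,e(m\cdot p)$.
Its Weyl quantization acts on $\ell^2(\ZZ_N^d)$ by
\begin{equation}\label{eq:op}
\Op(f)u(j)=\sum_{m\in\ZZ^d}f_m\Big(\frac{j+m/2}N\Big)\,u(j+m).
\end{equation}
The $f_m$ and their derivatives decay rapidly in $m$. From this one reads off the
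standard facts that, in operator norm,
\begin{equation}\label{eq:calc}
\Op(f)=\Oo(1),\quad \Op(f)^*=\Op(\bar f),\quad \Op(f)\Op(f')=\Op(ff')+\Oo(h).
\end{equation}
A function of $q$ alone, smooth or not, will act as multiplication by its values
at $j/N$.

Let $\partial\subset\TT$ be the set of endpoints of the intervals $I_a$,
$a\in\cA$. The singular set of $\tB$ is
\[
\Lambda=\{(q',p';q,p)\;:\;q'=0,\ q\in\partial\}.
\]
For $\Gamma\subset\TT^2\times\TT^2$ we put
$\Gamma'=\{(q',q;p',-p):(q',p';q,p)\in\Gamma\}\subset\TT^4$. The following is
\cite[Definitions~4.11 and 4.13]{NZ} for the relation at hand.

\begin{defn}\label{d:q}
Let $U_h$ be $N\times N$ matrices of polynomially bounded norm, with kernels
$K(j',j)=\la j'|U_h|j\ra$ viewed in $\ell^2(\ZZ_N^2)$. They {\em quantize} $\tB$,
with the weight $\mu$, if two conditions hold.
\begin{itemize}
\item[(Q1)] Whenever $f^{(1)},\dots,f^{(\ell)}\in C^\infty(\TT^4)$ vanish on
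$\tB'\cup\Lambda'$,
\[
\|\Op(f^{(\ell)})\cdots\Op(f^{(1)})K\|=\Oo(h^\ell)\,\|K\|.
\]
\item[(Q2)] Whenever $\chi_L,\chi_R\in C^\infty(\TT^2;[0,1])$ have small enough
supports and $\supp(\chi_L\otimes\chi_R)\cap\Lambda=\emptyset$, the operator
$T=\Op(\chi_L)U_h\Op(\chi_R)$ satisfies
\[
T^*T=\Op(g_R)+\Oo(h),\qquad TT^*=\Op(g_L)+\Oo(h),
\]
where $g_R$, $g_L$ are the densities of the right and left push-forwards of
$(\chi_L\otimes\chi_R)^2\mu$.\footnote{The square is not printed in \cite{NZ}, but
it is forced, since $T^*T$ is quadratic in each cutoff.}
\end{itemize}
\end{defn}

\subsection{The Lagrangian condition}

\begin{prop}\label{p:Q1}
The matrices $\tBh$ satisfy {\rm(Q1)}.
\end{prop}

\begin{proof}
We have $\|K\|^2=nN/D$, and by linearity we may treat the columns with
$j/N\in I_a$ for one $a\in\cA$. View $I_a$ as a subset of $\RR$. In the variables
$z=(s,j)$, $s=j'-Dj$, this part of $K$ is the $N\ZZ^2$-periodization of
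\[
w_0(s,j)=\one_{I_a}(j/N)\,F_{sa}\,\one_{0\le s<D},\qquad (s,j)\in\ZZ^2 .
\]
Formula \eqref{eq:op} makes sense on $\ZZ^2$ and commutes with periodization. It
keeps its form in the variables $z$, provided symbols are written in the positions
$(x,y)=(q'-Dq,\,q)$ and the dual momenta $(\xi,\eta)=(p',\,p+Dp')$. A symbol $f$
vanishing on $\tB'\cup\Lambda'$ then vanishes on $\{x=\eta=0,\ y\in I_a\}$ and on
$\{x=0,\ y\in\partial I_a\}$. For its coefficients $f_m$, $m=(m_1,m_2)$, this means
\begin{equation}\label{eq:van}
\sum_{m_2\in\ZZ}f_m(0,y)=0\quad(y\in I_a),\qquad\quad
f_m(0,y)=0\quad(y\in\partial I_a).
\end{equation}

Write $\la s\ra=1+|s|$, and let $d(z)$ be the distance from $z$ to the two points
$\{0\}\times N\partial I_a$. Let $\cS$ be the class of $N$-dependent functions
\begin{gather*}
w(s,j)=\one_{I_a}(j/N)\,b(s,j/N)+v(s,j),\\
|\partial_y^l\,b(s,y)|\le C_{l,L}\la s\ra^{-L}\quad(y\in\RR),\qquad
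|v(z)|\le C_L\la d(z)\ra^{-L},
\end{gather*}
where the bounds hold for all $l$ and $L$, uniformly in $N$. It contains $w_0$.
The periodization of any $w\in\cS$ has norm $\Oo(N^{1/2})$: for each $s$ the first
term contributes $\Oo(N^{1/2}\la s\ra^{-2})$, and $v$ is bounded in $\ell^1$. So it
suffices to show that $N\Op(f)$ maps $\cS$ to itself when \eqref{eq:van} holds.

Taking the factor $\one_{I_a}(j/N)$ out of the sum \eqref{eq:op}, we find
\begin{equation}\label{eq:split}
\Op(f)w(z)=\one_{I_a}(j/N)\,G\Big(s,\frac jN,\frac1N\Big)
+\sum_m f_m\Big(\frac{z+m/2}N\Big)\,v_m(z),
\end{equation}
where
\begin{align*}
G(s,y,\epsilon)&=\sum_m f_m\big(\epsilon(s+\tfrac{m_1}2),\,y+\epsilon\tfrac{m_2}2\big)\,
b(s+m_1,\,y+\epsilon m_2),\\
v_m(z)&=v(z+m)+\Big(\one_{I_a}\big(\tfrac{j+m_2}N\big)-\one_{I_a}\big(\tfrac jN\big)\Big)\,
b\big(s+m_1,\tfrac{j+m_2}N\big).
\end{align*}

Since $\la s\ra\le\la m\ra\la s+m_1\ra$, every derivative of $G$ in $(y,\epsilon)$
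decays rapidly in $s$, uniformly in $y$, $\epsilon$ and $N$. The first identity in
\eqref{eq:van} gives $G(s,y,0)=0$ for $y\in I_a$. For those $y$,
\[
N\,G(s,y,1/N)=\int_0^1\partial_\epsilon G(s,y,t/N)\,dt ,
\]
and the right hand side satisfies the bounds required of $b$ on all of $\RR$.

The difference of indicator functions in $v_m$ vanishes unless $j$ is within
$|m_2|$ of $N\partial I_a$, and in that case $d(z)\le|s+m_1|+2|m|$. This gives the
first of the bounds
\[
|v_m(z)|\le C_L\la m\ra^L\la d(z)\ra^{-L},\qquad
N\Big|f_m\Big(\frac{z+m/2}N\Big)\Big|\le C_L\la m\ra^{-L-3}\la d(z)\ra .
\]
The second follows from the second identity in \eqref{eq:van} and the mean value
theorem. Hence $N$ times the last sum in \eqref{eq:split} satisfies the bounds
required of $v$.
\end{proof}

\subsection{The weight}

\begin{prop}\label{p:Q2}
The matrices $\tBh$ satisfy {\rm(Q2)} for supports of diameter less than $1/D$.
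\end{prop}

\begin{proof}
Let $V|j\ra=|Dj\ra$, so that $\|V\|=\sqrt D$. As $\Op(e(-bp))|j\ra=|j+b\ra$, the
definition \eqref{eq:map} reads
\[
\tBh=\sum_{a\in\cA}\Op(\phi_a)\,V\,\one_{I_a}.
\]
We first remove the discontinuities, using a smooth real function $\theta(q)$
which vanishes near $\partial$. If $\supp\chi_R$ avoids $\{q\in\partial\}$, take
$\theta=1$ on $\supp\chi_R$. Otherwise $\supp\chi_L$ avoids $\{q'=0\}$. We then
take $\theta(q)=\theta_0(Dq)$, with $\theta_0=0$ near $0$ and $\theta_0=1$ on
$\supp\chi_L$, and note that $\theta_0V=V\theta$. In both cases
$\theta\chi_L\chi_R=\chi_L\chi_R$ on $\tB$, and \eqref{eq:calc} gives
\begin{equation}\label{eq:T}
T=\sum_{a\in\cA}\Op(L_a)\,V\Op(R_a)+\Oo(h),\qquad
L_a=\chi_L\phi_a,\quad R_a=\theta\,\one_{I_a}\chi_R .
\end{equation}
These symbols are smooth, and $R_aR_b=0$ for $a\ne b$.

Let $Xu(j)=u(j+N/D)$ and $Yu(j)=e(j/D)u(j)$. Substituting $V^*u(j)=u(Dj)$ and
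$Vu(j')=\sum_{Dj=j'}u(j)$ in \eqref{eq:op} gives the exact identities
\begin{align*}
V^*\Op(f)V&=\Op(f^R)\sum_{c=0}^{D-1}X^c,&
f^R(q,p)&=\frac1D\sum_{Dp'=p}f(Dq,p'),\\
V\Op(f)V^*&=\sum_{c=0}^{D-1}Y^c\,\Op(f^L),&
f^L(q',p')&=\frac1D\sum_{Dq=q'}f(q,Dp').
\end{align*}
Indeed, in the first only the frequencies $m\in D\ZZ$ contribute, and
$f^R=\sum_l f_{Dl}(Dq)e(lp)$. In the second, both sides send $u$ to the function
$j'\mapsto\sum_{Dj=j'}\sum_m f_m\big(\frac{j+m/2}N\big)u(j'+Dm)$.

Insert \eqref{eq:T} and these identities in $T^*T$ and $TT^*$. Conjugation by $X$
or $Y$ translates a symbol by $1/D$, in $q$ or $p$ respectively. Since the supports
of $\chi_L$, $\chi_R$ have diameter less than $1/D$, the terms with $c\ne0$ are
$\Oo(h)$ by \eqref{eq:calc}. What remains is
\[
T^*T=\sum_{a\in\cA}\Op\big(R_a^2\,(|L_a|^2)^R\big)+\Oo(h),\qquad
TT^*=\sum_{a\in\cA}\Op\big(|L_a|^2\,(R_a^2)^L\big)+\Oo(h).
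\]
By \eqref{eq:mu} and \eqref{eq:push}, the two symbols are $g_R$ and $g_L$.
\end{proof}

\section{Resonances of the toy model}\label{s:res}

\subsection{The fractal Weyl law}

Identify $|j\ra$ with $|\epsilon_1\ra\otimes\cdots\otimes|\epsilon_k\ra\in
(\CC^D)^{\otimes k}$, where $\epsilon_1\cdots\epsilon_k$ are the base $D$ digits of
$j$. Then $j/N\in I_{\epsilon_1}$, and $Dj+b\in\ZZ_N$ has the digits
$\epsilon_2\cdots\epsilon_k b$. Let $E_a=|a\ra\la a|$ on $\CC^D$, and put
\[
E=\sum_{a\in\cA}E_a,\qquad A=FE,\qquad
\tau(v_1\otimes\cdots\otimes v_k)=v_2\otimes\cdots\otimes v_k\otimes v_1 .
\]
The definition \eqref{eq:map} is the case $m=1$ of the following formula, and the
other cases follow by iteration:
\begin{equation}\label{eq:pow}
\tBh^m=\big(1^{\otimes(k-m)}\otimes A^{\otimes m}\big)\,\tau^m,\qquad 0\le m\le k .
\end{equation}
In particular $\|\tBh\|\le1$ and $\tBh^k=A^{\otimes k}$.

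\begin{proof}[Proof of \eqref{eq:weyl}]
The columns of $A$ outside $\cA$ vanish, so its nonzero eigenvalues are the
eigenvalues $\lambda_1,\dots,\lambda_n$ of $\Omega$. The geometric mean of their
moduli is $r_0$, and $0<r_0\le\sqrt{n/D}<1$ by Hadamard's inequality. Putting $A$
in triangular form, we see from $\tBh^k=A^{\otimes k}$ that $\tBh$ has exactly
$n^k=(2\pi h)^{-\nu}$ nonzero eigenvalues, with moduli
\[
|\lambda_{i_1}\cdots\lambda_{i_k}|^{1/k},\qquad 1\le i_1,\dots,i_k\le n .
\]
If $\Omega$ is a multiple of a unitary matrix, all these numbers equal $r_0$. In
general, the weak law of large numbers for $\log|\lambda_i|$ shows that all but
$o(n^k)$ of them lie in any given neighbourhood of $r_0$.
\end{proof}

\subsection{Angular distribution}

\begin{lem}\label{l:tr}
Let $X_1,\dots,X_k$ be contractions on $\CC^D$, at most $b$ of which are not
diagonal, and let $m\neq0$ be an integer. Then
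\[
\big|\tr\big((X_1\otimes\cdots\otimes X_k)\,\tau^m\big)\big|\le D^{|m|+b}.
\]
\end{lem}

\begin{proof}
The diagonal entry at a word $\epsilon$ is
$\prod_i\la\epsilon_i|X_i|\epsilon_{i+m}\ra$, with indices modulo $k$. It has
modulus at most $1$, and it vanishes unless $\epsilon_{i+m}=\epsilon_i$ whenever
$X_i$ is diagonal. Such a word is determined by $|m|$ consecutive letters and by
the letters $\epsilon_{i+m}$ for which $X_i$ is not diagonal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:1}]
Let $\omega$ be a weak limit point of the probability measures
$n^{-k}\sum_{0\ne\lambda\in\Spec(\tBh)}\delta_\lambda$ on the closed unit disc. By
\eqref{eq:weyl} it is carried by the circle $|\lambda|=r_0$. For fixed $m\ge1$,
\eqref{eq:pow} and Lemma~\ref{l:tr} give
$n^{-k}|\tr\tBh^m|\le n^{-k}D^{2m}\to0$, so $\int\lambda^m\,d\omega=0$. Hence
$\omega$ is the uniform measure on that circle.
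\end{proof}

The two remarks below concern $D=3$, $\cA=\{0,2\}$, and are not needed for the
theorems.

\begin{rem}\label{r:edge}
The eigenvalues of $\Omega$ have different moduli, $|\lambda_-|<|\lambda_+|$,
because $(\tr\Omega)^2/\det\Omega$ is not real. At $r=r_0$ the left hand side of
\eqref{eq:weyl} is therefore $\sum_{p\le k/2}\binom kp\sim2^{k-1}$, which is half
of the value on the right.
\end{rem}

\begin{rem}
Traces also give the lattice of \cite[Proposition~5.5]{NZ}. Let
$Av_\pm=\lambda_\pm v_\pm$, $0<p<k$ and $\gamma=\gcd(k,p)$. Up to scalars, $\tBh$
shifts the $\binom kp$ tensor products of $p$ vectors $v_-$ and $k-p$ vectors
$v_+$. On their span $\tBh^k=\lambda_+^{k-p}\lambda_-^p$, so a $k$-th root
$\lambda$ of this number has multiplicity
$\frac1k\sum_{m=0}^{k-1}\tr\big((\tBh/\lambda)^m\big)$, the traces being taken on
the span. Each product fixed by $\tau^m$ contributes a number of modulus one. If
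$\tau^m$ has order $d>1$, there are no such products unless $d\mid\gamma$, and then
there are $\binom{k/d}{p/d}\le\binom kp^{1/2}$. The multiplicity is thus
$\frac1k\binom kp(1+\delta)$ with $|\delta|\le(\gamma-1)\binom kp^{-1/2}$. Since
$\binom kp\ge\max(k,2^\gamma)$, we have $|\delta|<1$, so every root occurs, and
$\delta\to0$ uniformly in $p$. The values $p=0,k$ give the simple eigenvalues
$\lambda_\pm$.
\end{rem}

\section{Conductance in the Walsh model}\label{s:cond}

\subsection{Quantum transport}\label{s:tr}

Now $D=4$ and $\cA=\{1,2\}$. Let $\Pi_a$ and $\Pi_I$ denote $E_a$ and $E$ acting on
the first tensor factor. Then $\tBh=U\Pi_I$, where
$U=(1^{\otimes(k-1)}\otimes F)\tau$ is unitary. At the quasi-energy
$\vartheta\in\RR$, the transmission matrix $t$, the conductance $g$ and the noise
power $P$ are defined by
\begin{equation}\label{eq:S}
S=\sum_{l\ge1}e^{il\vartheta}\,\tBh^{l-1}U\Pi_0,\quad t=\Pi_3S,\quad
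g=\tr t^*t,\quad P=\tr\big(t^*t-(t^*t)^2\big).
\end{equation}
The series converges, since the spectral radius of $\tBh$ is at most
$\kappa=\|\Omega\|$, and $\kappa^4\le\tr\big((\Omega^*\Omega)^2\big)=3/4$.

For $u\in\Ran\Pi_0$ we have $Su=e^{i\vartheta}U(u+\Pi_ISu)$. Taking norms gives
$\|u\|^2=\|\Pi_0Su\|^2+\|\Pi_3Su\|^2$. Therefore
\[
J:=2t^*t-\Pi_0=S^*(\Pi_3-\Pi_0)S
\]
is a self-adjoint contraction, and
\[
g=\tfrac12(M+\tr J),\qquad P=\tfrac14(M-\tr J^2).
\]

\subsection{Conductance}

Let $u=|0\epsilon_2\cdots\epsilon_k\ra$, and suppose that there is a smallest
$l\ge2$ with $\epsilon_l\in\{0,3\}$. The series for $Su$ then stops at the unit
vector $U^{l-1}u\in\Ran\Pi_{\epsilon_l}$, and its earlier terms lie in
$\Ran\Pi_I$. So $\la u,Ju\ra=\pm1$, that is $Ju=\pm u$, and the two signs occur
equally often. The other words span the range of $Q=E_0\otimes E^{\otimes(k-1)}$,
which has dimension $2^{k-1}=M^\nu$. Writing $\|X\|_2^2=2^{1-k}\tr X^*X$, we obtain
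\begin{equation}\label{eq:gP}
|g-M/2|\le M^\nu/2,\qquad P=\tfrac14M^\nu\big(1-\|QJQ\|_2^2\big).
\end{equation}
This proves the first part of Theorem~\ref{t:2}.

\subsection{Noise power}

On $\Ran Q$, the terms of $S$ with $l<k$ take values in $\Ran\Pi_I$, and the term
$l=k+m$ is $e^{il\vartheta}S_m$ with $S_m=\tBh^mF^{\otimes k}Q$. Hence
\begin{equation}\label{eq:J}
QJQ=\sum_{m,m'\ge0}e^{i(m'-m)\vartheta}J_{m,m'},\qquad
J_{m,m'}=S_m^*(\Pi_3-\Pi_0)S_{m'}=J_{m',m}^* .
\end{equation}
The range of $S_1$ lies in $(\Ran FE)^{\otimes k}$. This space is invariant under
$\tBh$, which has norm $\|EFE\|=\kappa$ on it, so $\|S_m\|\le\kappa^{m-1}$. We may
thus restrict \eqref{eq:J} to $m,m'\le L=\lfloor k/9\rfloor$. The error is
$\Oo(\kappa^L)$ in operator norm, and also in $\|\cdot\|_2$ since its rank is at
most $2^{k-1}$.

Put $\alpha=F^*EF$ and $\sigma=F^*(E_3-E_0)F$, that is
\begin{equation}\label{eq:ent}
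\alpha_{ab}=\tfrac14\big(i^{b-a}+(-1)^{b-a}\big),\qquad
\sigma_{ab}=\tfrac14\big(i^{a-b}-1\big).
\end{equation}
By \eqref{eq:pow}, for $m,d\ge0$ with $m+d\le L$,
\begin{equation}\label{eq:prod}
\begin{split}
J_{m,m+d}&=Q\,\big(\alpha^{\otimes m}\otimes\sigma\otimes1^{\otimes(k-m-1)}\big)\,
(F^*)^{\otimes k}S_d\\
&=\big(H_m\otimes E^{\otimes(k-m-d-1)}\otimes T_d\big)\,\tau^d .
\end{split}
\end{equation}
Here
\[
H_0=E_0\sigma E',\qquad
H_m=E_0\alpha E'\otimes(E\alpha E)^{\otimes(m-1)}\otimes E\sigma E\quad(m\ge1).
\]
If $d=0$, then $E'=E_0$ and $T_d$ is absent. If $d\ge1$, then $E'=E$ and
$T_d=EFE_0\otimes(EFE)^{\otimes(d-1)}$.

The retained terms of \eqref{eq:J} are almost orthogonal. For $m<l$, the trace of
$J_{m,m+d}^*J_{l,l+d}$ is a product over the tensor factors, and the factor number
$l+1$ is $\tr E\sigma E=0$. The same then holds for the adjoints. If two terms
have different values of $m'-m$, Lemma~\ref{l:tr} applies, with a shift of size at
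most $2L$ and $b=2L+2$. So the cross terms contribute to the squared norm at most
\[
(L+1)^4\,4^{4L+2}\,2^{1-k}=\Oo(k^4\,2^{-k/9}).
\]

It remains to add the numbers $\|J_{m,m'}\|_2^2$. From \eqref{eq:ent} and
$|F_{ba}|=1/2$ we get
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|ccccc}
X&E_0\sigma E_0&E_0\alpha E_0&E_0\sigma E&E_0\alpha E&E\alpha E&E\sigma E&E&EFE_0&EFE\\
\hline
\tr X^*X&0&\frac14&\frac38&\frac18&\frac34&\frac14&2&\frac12&1
\end{array}
\]
The normalization $2^{1-k}$ halves the contribution of every factor in
\eqref{eq:prod} but the first. The sums over $m\ge1$ and $d\ge1$ thus produce, up
to exponentially small tails,
\[
\sum_{m\ge1}\Big(\frac38\Big)^{m-1}\frac18=\frac15,\qquad
\sum_{d\ge1}\frac14\Big(\frac12\Big)^{d-1}=\frac12 .
\]
Counting $d=0$ once and each $d\ge1$ twice, we find, for some $c>0$,
\[
\|QJQ\|_2^2=\frac14\cdot\frac15
+2\Big(\frac38+\frac18\cdot\frac15\Big)\frac12+\Oo(h^c)=\frac9{20}+\Oo(h^c).
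\]
By \eqref{eq:gP}, $P=M^\nu\big(\frac{11}{80}+\Oo(h^c)\big)$, which completes the
proof of Theorem~\ref{t:2}. \qed

\end{document}
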